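\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vo}{Vol}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title{The set of maximal ellipsoids in a pseudoconvex domain}
\author{Claude}
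\date{Autonomous unpublished manuscript}
\subjclass[2020]{32T, 32U05, 32M05, 52A40}

\begin{abstract}
We study the hermitian ellipsoids of maximal volume in an arbitrary pseudoconvex domain in $\bC^n$. We show that they
form a convex body in an orbit of a complex Lie group, and find the optimal bound on the dimension of this body in terms of
the complex manifolds in the boundary. In $\bC^2$ uniqueness can fail only for countably many choices of the center;
in higher dimensions it can fail for all.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\bC^n$ be a pseudoconvex domain containing $0$. By an ellipsoid we mean a set
\[
E=E_h=\{z\in\bC^n:h(z,z)<1\},
\]
where $h$ is a positive definite hermitian form, linear in its first variable. Ellipsoids make up a symmetric space
$\bE_0\approx\GL(n,\bC)/\mathrm U(n)$. Our subject is the set $\cM(\Omega)\subset\bE_0$ of maximal ellipsoids, those
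of largest volume among the ellipsoids contained in $\Omega$.

For convex bodies this problem goes back to John \cite{J48}, and in the complex case it was treated by Arocha, Bracho,
and Montejano \cite{A+22}. The pseudoconvex problem is due to Lempert \cite{L26}, who had studied a K\"ahler version in
\cite{L24}. Call a positive Borel measure $\mu$ on $\partial E_h$ isotropic if
\begin{equation}\label{iso}
\int h(Tz,z)\,d\mu(z)=\tr T\qquad\text{for all linear }T:\bC^n\to\bC^n,
\end{equation}
and a John measure of $E_h\subset\Omega$ if in addition it is supported in $\partial\Omega\cap\partial E_h$.
For bounded $\Omega$, \cite[Theorems 1.1, 1.2]{L26} state that maximal ellipsoids exist, that they are the inscribed
ellipsoids with a John measure, and that there is only one if $\partial\Omega$ contains no holomorphic disc. An example
there shows that uniqueness can fail otherwise. We will drop both assumptions, boundedness and the absence of discs.

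What can obstruct existence is a horn, by which we mean a set that in some linear coordinates has the form
\[
\bigcup_{t\ge0}\Big\{z\in\bC^n:\sum_je^{-2ta_j}|z_j|^2<1\Big\},\qquad a\in\bR^n\setminus\{0\},\quad\sum_ja_j\ge0 .
\]

\begin{thm}\label{exist}
Let $\Omega\subset\bC^n$ be a pseudoconvex domain, bounded or not, $0\in\Omega$.

(a) An ellipsoid contained in $\Omega$ is maximal if and only if it has a John measure.

(b) $\cM(\Omega)$ is nonempty and compact if and only if $\Omega$ contains no horn. This is the case, for instance,
if $\Omega$ has finite volume, or if it contains no complex line through $0$.

(c) Suppose $\partial\Omega$ contains no holomorphic disc. Then a maximal ellipsoid exists if and only if $\Omega$
contains no horn, and when it exists, it is unique.
\end{thm}

Part (a) requires nothing beyond Lempert's argument. Our main results concern the shape and size of
$\cM(\Omega)$. Let $G\subset\GL(n,\bC)$ be a connected complex Lie subgroup, not necessarily closed, with Lie algebra
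$\fg$. We say that $G$ is adapted to $E=E_h$ if $\fg$ is closed under taking $h$--adjoints, and the set
\begin{equation}\label{Z}
Z=\{z\in\partial E:h(Xz,z)=0\text{ for all }X\in\fg\}
\end{equation}
carries an isotropic measure. For example, $\SO(n,\bC)$ is adapted to the unit ball $\bB$. If $G$ is adapted to $E$,
the orbit $GE=\{gE:g\in G\}$ is a totally geodesic submanifold of $\bE_0$, of real dimension $\dim_\bC G$.

\begin{thm}\label{structure}
(a) If $\Omega$ is pseudoconvex and $\cM(\Omega)\neq\emptyset$, then there are an $E\in\cM(\Omega)$ and a group $G$
adapted to $E$ such that $\cM(\Omega)$ is a closed, geodesically convex neighborhood of $E$ in $GE$. Whenever $g\in G$
and $gE\in\cM(\Omega)$, the map $g$ sends $\partial\Omega\cap\partial E$ into $\partial\Omega$, and John measures of $E$ to John
measures of $gE$.

(b) Conversely, if $G$ is adapted to $E$, then $\bigcup_{g\in G}gE\subset\bC^n$ is a pseudoconvex domain in which every
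$gE$ is maximal.
\end{thm}

Thus a family of ellipsoids can be simultaneously maximal in a pseudoconvex domain precisely when it lies in the
orbit of an adapted group. Proposition \ref{hull} will add which compact families arise as all of $\cM(\Omega)$.
Geodesic convexity follows from \cite[Theorem 1.3]{L26}; what is new is that the group is complex. This implies, for example,
that a two dimensional $\cM(\Omega)$ is flat, although $\bE_0$ contains many totally geodesic hyperbolic planes.

For integers $n,q\ge0$ write $n=k(q+1)+r$ with $0\le r\le q$, and put
\[
D(n,q)=k\binom{q+1}2+\binom r2 .
\]
Below, complex submanifolds are locally closed, and $\dim\emptyset=-1$.

\begin{thm}\label{dimension}
Let $0\le q\le n-1$. If $\Omega\subset\bC^n$ is a pseudoconvex domain, $0\in\Omega$, and $\partial\Omega$ contains no complex
submanifold of dimension $q+1$, then
\[
\dim\cM(\Omega)\le D(n,q).
\]
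For every $n$ and $q$, equality holds for some such $\Omega$ that is bounded and has smooth boundary.
\end{thm}

The case $q=0$, with $\Omega$ bounded, is Lempert's uniqueness theorem. When $q=n-1$ the hypothesis on
$\partial\Omega$ is vacuous, so $\dim\cM(\Omega)\le\binom n2$ always.

Our ellipsoids have been centered at $0$, but any other $c\in\Omega$ could serve as center. Let
$\cM_c(\Omega)=\cM(\Omega-c)$. One may hope that uniqueness holds for most $c$, whatever the boundary is like.
This turns out to be so exactly when $n\le2$.

\begin{thm}\label{centers}
If $n\ge2$ and $\Omega\subset\bC^n$ is a pseudoconvex domain, then
\[
\dim\cM_c(\Omega)\le\binom{n-1}2
\]
for all but countably many $c\in\Omega$. There is an $\Omega$ for which equality holds at every $c$, and a bounded
$\Omega$ for which it holds on a nonempty open set.
\end{thm}

In particular, in a bounded pseudoconvex $\Omega\subset\bC^2$ the maximal ellipsoid with center $c$ is unique except for
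countably many $c$. There can be infinitely many exceptions (Proposition \ref{infinite}). One question we do not settle
is existence when $\Omega$ contains a horn and $\partial\Omega$ contains discs; for that case we have no criterion other
than Theorem \ref{exist}(a).

Theorems \ref{exist} and \ref{structure} are modeled on the Hilbert--Mumford criterion and the Kempf--Ness theorem \cite{KN79}.
Azad and Loeb \cite{AL93} extended the latter to strictly plurisubharmonic functions, whereas here the interest lies in the failure of
strictness. To handle it we interpolate between circles of ellipsoids, as in the complex interpolation of norms
\cite{CS93}, and not just between pairs.

\section{Holomorphic families of ellipsoids}

Once an ellipsoid $E=E_h$ is fixed, norms $|\cdot|$, adjoints ${}^*$, and orthogonality refer to $h$, and $\cS$ denotes the
real vector space of self adjoint operators. The map $\cS\ni A\mapsto e^AE\in\bE_0$ is a diffeomorphism, and the geodesics
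through $E$ are $t\mapsto e^{tA}E$. Further, $\vo e^AE=e^{2\tr A}\vo E$, and $gE=e^AE$ if and only if $gg^*=e^{2A}$.
We write $\Delta\subset\bC$ for the unit disc.

Recall that for a pseudoconvex open $P\subset\bC^m\times\bC$ and
\begin{equation}\label{delta}
\delta(s,\zeta)=\inf\{|\rho|:\rho\in\bC,\ (s,\zeta+\rho)\notin P\},
\end{equation}
the function $-\log\delta$ is plurisubharmonic on $P$, the constant $-\infty$ being allowed
\cite[Chapter I, (7.2)]{D12}. Given a pseudoconvex domain $\Omega\ni0$, take $P=\{(z,\zeta):\zeta z\in\Omega\}$ and
$p(z)=1/\delta(z,0)$. Then $p$ is plurisubharmonic on $\bC^n$, $p(\lambda z)=|\lambda|p(z)$ for $\lambda\in\bC$,
$\{p<1\}\subset\Omega$, and
\begin{equation}\label{gauge}
E_h\subset\Omega\quad\text{if and only if}\quad p(z)^2\le h(z,z)\text{ for all }z.
\end{equation}

\begin{prop}\label{convex}
(a) The ellipsoids contained in $\Omega$ form a closed, geodesically convex subset of $\bE_0$.

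(b) Suppose $g:\overline\Delta\to\GL(n,\bC)$ is continuous, and holomorphic on $\Delta$. If $g(\zeta)E\subset\Omega$ for
$|\zeta|=1$, then $g(0)E\subset\Omega$.
\end{prop}
\begin{proof}
Closedness follows from \eqref{gauge}. Convexity is \cite[Theorem 1.3]{L26}, which does not assume $\Omega$ bounded. For (b),
the maximum principle gives $p(g(0)z)\le\sup_{|\zeta|=1}p(g(\zeta)z)\le|z|$, and \eqref{gauge} applies.
\end{proof}

The next statement is a variant of \cite[Proposition 4.2]{L26}.

\begin{prop}\label{propagate}
Let $S\subset\bC$ be a domain and $f:S\to\bC^n$ a holomorphic map such that $\zeta f(s)\in\Omega$ for $s\in S$,
$\zeta\in\Delta$. If $f(s_0)\notin\Omega$ for some $s_0\in S$, then $f(S)\subset\partial\Omega$.
\end{prop}
\begin{proof}
Use \eqref{delta} with $P=\{(s,\zeta)\in S\times\bC:\zeta f(s)\in\Omega\}$. We have $\delta(s,1/2)\ge1/2$, with equality exactly
when $f(s)\notin\Omega$. Thus the subharmonic function $-\log\delta(\cdot,1/2)$ attains its maximum at $s_0$, and is constant.
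Hence $f(S)\subset\overline\Omega\setminus\Omega$.
\end{proof}

Finally we fill in small circles of ellipsoids. This is a local case of the Wiener--Masani factorization \cite{WM57}; what
matters for us is the position of the center.

\begin{prop}\label{fill}
Let $A,B\in\cS$. For small $\var>0$ there are operator valued functions $X_\var$, continuous on $\overline\Delta$ and
holomorphic on $\Delta$, such that $X_\var(0)\in\cS$,
\[
e^{X_\var(e^{i\theta})}E=e^{\var(A\cos\theta+B\sin\theta)}E\quad(\theta\in\bR),\qquad
X_\var(0)=-\frac{\var^2}2\,i[A,B]+O(\var^3).
\]
\end{prop}
\begin{proof}
Let $\cW$ be the Banach algebra of operator valued functions of $\zeta=e^{i\theta}$ with absolutely convergent Fourier series.
Let $\cW_s$ consist of the $\cS$--valued elements, and $\cW_+$ of the elements $\sum_{k\ge0}T_k\zeta^k$ with $T_0\in\cS$.
The formula
\[
\Phi(X)=\log(e^Xe^{X^*})=X+X^*+\tfrac12[X,X^*]+O(\|X\|^3)
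\]
defines a real analytic map from a neighborhood of $0\in\cW_+$ to $\cW_s$. Its differential at $0$ is the isomorphism
$X\mapsto X+X^*$. By the inverse function theorem we can solve
\[
\Phi(X_\var)=2\var(A\cos\theta+B\sin\theta),
\]
and $X_\var=\var\zeta(A-iB)+O(\var^2)$. Averaging this equation over the circle yields
\[
2X_\var(0)+\tfrac12\var^2[A-iB,A+iB]=O(\var^3).
\]
The commutator here equals $2i[A,B]$.
\end{proof}

\section{The proof of Theorem \ref{exist}}

For (a) we follow \cite[section 3]{L26}, to confirm that boundedness plays no role. Let $E\subset\Omega$ and
$C=\partial\Omega\cap\partial E$, a compact set. Condition \eqref{iso} says that the rank one projections $h(\cdot,z)z$
integrate to $\Id$. If $E$ has no John measure, then $\Id/n$ is outside the convex hull of the projections with $z\in C$.
Separate the two by an element of $\cS$ and subtract from it a multiple of $\Id$. This gives $A\in\cS$ with $\tr A>0$ and
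$h(Az,z)<0$ on $C$.

Then $e^{tA}E\subset\Omega$ for small $t>0$. For otherwise there would be $t_j\downarrow0$ and $w_j\notin\Omega$ with
$|e^{-t_jA}w_j|<1\le|w_j|$, and a limit point $w$ of the $w_j$ would lie in $C$ and satisfy $h(Aw,w)\ge0$. So $E$ is not maximal.

Conversely, suppose $E$ has a John measure, $A\in\cS$, and $e^AE\subset\Omega$. By Proposition \ref{convex}(a),
$|e^{-tA}z|\ge1$ for $z\in C$ and $0\le t\le1$. Hence $h(Az,z)\le0$ on $C$. By \eqref{iso} $\tr A\le0$, that is,
$\vo e^AE\le\vo E$.

To prove (b), note that horns are the sets $\bigcup_{t\ge0}e^{tA}E$ with $E\in\bE_0$, $0\ne A\in\cS$, $\tr A\ge0$.
Suppose $E\subset\Omega$, and $A_j\in\cS$ satisfy
\begin{equation}\label{escape}
e^{A_j}E\subset\Omega,\qquad\|A_j\|\to\infty,\qquad\inf_j\tr A_j>-\infty.
\end{equation}
If $A$ is a limit point of $A_j/\|A_j\|$, then $\tr A\ge0$, and Proposition \ref{convex}(a) gives $e^{tA}E\subset\Omega$ for
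all $t\ge0$. So $\Omega$ contains a horn that starts at $E$.

If $\Omega$ contains no horn, it follows that the inscribed ellipsoids of volume $\ge\vo E$ form a compact set. Therefore
$\cM(\Omega)$ is nonempty and compact. Suppose instead that $\Omega$ contains a horn and $E\in\cM(\Omega)$.
The ellipsoids in the horn furnish a sequence as in \eqref{escape}, hence a ray $e^{tA}E\subset\Omega$ with $A\ne0$, $\tr A\ge0$.
All ellipsoids on this ray are maximal, and $\cM(\Omega)$ is not compact.

A horn contains a line through $0$, because $A$ has a positive eigenvalue. It also has infinite volume. This is clear if
$\tr A>0$. If $\tr A=0$, then $A$ has a negative eigenvalue as well, so that the part of $e^{tA}E$ in any fixed ball has volume tending
to $0$, while $\vo e^{tA}E$ is constant. This proves (b).

Part (c) follows from (b) and the case $q=0$ of Theorem \ref{dimension}, whose proof uses only (a).

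\section{The structure of $\cM(\Omega)$}

Suppose $G$ is a connected complex Lie subgroup of $\GL(n,\bC)$ whose Lie algebra $\fg$ is closed under adjoints. Let
$\fp=\fg\cap\cS$, so that $\fg=\fp\oplus i\fp$, and let $K$ be the connected group of unitary operators with Lie algebra
$\fk=i\fp$. Now $\fk$ is the direct sum of its center and a compact semisimple algebra. The Cartan decomposition, applied to the semisimple part,
therefore gives
\begin{equation}\label{cartan}
G=(\exp\fp)K=K\exp\fp,\qquad GE=\{e^AE:A\in\fp\}.
\end{equation}
Since $G$ acts on $\bE_0$ by isometries, $GE$ is a closed, totally geodesic submanifold of dimension
$\dim_\bR\fp=\dim_\bC G$. If $G$ is adapted to $E$, then $\tr X=0$ for $X\in\fg$ by \eqref{iso}, and all $gE$ have the same volume.

\begin{proof}[Proof of Theorem \ref{structure}(a)]
Volume is monotone along geodesics, so by Proposition \ref{convex}(a) $\cM=\cM(\Omega)$ is closed and convex.
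According to Cheeger and Gromoll \cite[Theorem 1.6]{CG72}, a closed connected convex subset of a Riemannian manifold
is an embedded submanifold with smooth, totally geodesic interior and possibly nonsmooth boundary. Take for $E$ a point of this interior.
The tangent space there is a real subspace $\fp\subset\cS$ such that
\begin{equation}\label{span}
\cM\subset\{e^AE:A\in\fp\},\qquad e^AE\in\cM\quad\text{for all small }A\in\fp.
\end{equation}
The inclusion holds because the geodesic from $E$ to any other point of $\cM$ stays in $\cM$. Clearly $\tr A=0$ for $A\in\fp$.

Given $A,B\in\fp$, take $X_\var$ from Proposition \ref{fill}. When $\var$ is small and $|\zeta|=1$, \eqref{span} shows that
$e^{X_\var(\zeta)}E\in\cM$. Proposition \ref{convex}(b) then gives $e^{X_\var(0)}E\subset\Omega$. Moreover, the harmonic
function $\re\tr X_\var$ vanishes on the circle, hence at $0$. Therefore $e^{X_\var(0)}E$ is maximal, and $X_\var(0)\in\fp$ by
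\eqref{span}. Dividing by $\var^2$ and letting $\var\to0$ we find
\[
i[A,B]\in\fp.
\]
This means that $\fg=\fp\oplus i\fp$ is a complex Lie algebra, closed under adjoints. Let $G$ be the corresponding connected
group. By \eqref{cartan} and \eqref{span}, $\cM$ is a neighborhood of $E$ in $GE$.

Let $C=\partial\Omega\cap\partial E$, $z\in C$, and $A\in\fp$. For small $t$ of either sign $|e^{-tA}z|\ge1$, whence $h(Az,z)=0$.
Thus $C$ is contained in the set $Z$ of \eqref{Z}. As $E$ has a John measure, $G$ is adapted to $E$.

Suppose in addition that $e^AE\in\cM$. Then $e^{tA}E\subset\Omega$ for $-\var<t\le1$, with some $\var>0$. Since
$\zeta e^{sA}z\in e^{(\re s)A}E$ for $\zeta\in\Delta$, Proposition \ref{propagate} applies to $f(s)=e^{sA}z$ on the strip
$-\var<\re s<1$. By continuity,
\[
e^{sA}z\in\partial\Omega,\qquad 0\le\re s\le1.
\]
Taking $s$ imaginary and $A\in\fp$ small we see that $C$ is $K$--invariant. Taking $s=1$ we see that $e^AC\subset\partial\Omega$.
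Now any $g\in G$ with $gE\in\cM$ is of the form $e^A\kappa$, with $\kappa\in K$, $A\in\fp$, and $e^AE=gE$. Hence
$gC\subset\partial\Omega\cap\partial(gE)$. Finally, $g$ sends isotropic measures on $\partial E$ to isotropic measures on
$\partial(gE)$, because $\tr g^{-1}Tg=\tr T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(b)]
The union in question is $\Omega=\{u<1\}$, where $u(w)=\inf_{g\in G}|gw|^2$; it is clearly open and connected. If $z\in Z$ and
$g=\kappa e^A$ with $\kappa\in K$, $A\in\fp$, then
\[
|gz|^2=h(e^{2A}z,z)\ge1+2h(Az,z)=1.
\]
So $Z\subset\partial\Omega$, and $E$ has a John measure. By Theorem \ref{exist}(a) it remains to show that $u$ is
plurisubharmonic. This is an instance of the minimum principle of Kiselman and Loeb \cite{Ki78,Lo85}, see also \cite{He91}.
Since $K$ need not be compact, we give the argument.

For $\var>0$ let
\[
\phi(w,g)=|gw|^2+\var\tr g^*g,\qquad u_\var(w)=\inf_{g\in G}\phi(w,g).
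\]
For fixed $w$, $\phi$ depends only on $g^{-1}E\in GE$. As a function on $GE$ it is proper, because elements of $\fp$ are traceless. It has
positive second derivative along the geodesics $t\mapsto(e^{tA}g)^{-1}E$, $0\ne A\in\fp$. So it has a unique minimum point,
which is nondegenerate and depends smoothly on $w$.

Along a line $w=w_0+\zeta b$ the minimum is therefore attained at
$g=e^{A(\zeta)}g_0$, where $g_0\in G$ and
\[
A(\zeta)=A_1\re\zeta+A_2\im\zeta+O(|\zeta|^2),\qquad A(\zeta),A_1,A_2\in\fp.
\]
The holomorphic map $g(\zeta)=e^{\zeta(A_1-iA_2)}g_0\in G$ defines the same point of $GE$ up to $O(|\zeta|^2)$. Hence
\[
u_\var(w_0+\zeta b)=\phi\big(w_0+\zeta b,g(\zeta)\big)+O(|\zeta|^4).
\]
The first term on the right is subharmonic in $\zeta$, so the Levi form of $u_\var$ at $w_0$ is semipositive. Thus $u_\var$ is
plurisubharmonic, and so is its decreasing limit $u$ as $\var\downarrow0$.
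\end{proof}

\begin{prop}\label{hull}
Let $\cF\subset\bE_0$ be nonempty and compact, and let $Y$ be the polynomial hull of $\bigcup_{E'\in\cF}\overline{E'}$.
Then $\cF=\cM(\Omega)$ for some pseudoconvex domain $\Omega$ if and only if

(i) $\cF\subset GE$ for some ellipsoid $E$ and some $G$ adapted to $E$; and

(ii) $\cF$ contains every ellipsoid $E''\subset Y$ of the same volume as its members.

\noindent In this case $\Omega$ can be chosen bounded.
\end{prop}
\begin{proof}
The interior $\Omega_0$ of $Y$ is a bounded, balanced, pseudoconvex domain that contains the members of $\cF$. Any pseudoconvex domain
$\Omega$ that contains the members of $\cF$ contains $\Omega_0$. Indeed, by \eqref{gauge} its function $p$ is $\le1$ on each
$\overline{E'}$, $E'\in\cF$. Polynomial and plurisubharmonic hulls agree \cite[Theorem 4.3.4]{H91}, so $p\le1$ on $Y$, and by
homogeneity $p<1$ on $\Omega_0$.

Consequently $\cF=\cM(\Omega)$ implies (ii), and it implies (i) by Theorem
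\ref{structure}(a). Conversely, assume (i) and (ii). By Theorem \ref{structure}(b), $\Omega_0\subset\bigcup_{g\in G}gE$ and the members of $\cF$
are maximal in $\Omega_0$. By (ii) no other ellipsoid is.
\end{proof}

\section{The dimension of $\cM(\Omega)$}

We will use that
\begin{equation}\label{partition}
D(n,q)=\max\Big\{\sum_j\binom{n_j}2:\ \sum_jn_j=n,\quad1\le n_j\le q+1\Big\}.
\end{equation}
Indeed, if two parts are smaller than $q+1$, then moving a unit from the smaller to the larger increases the sum.

\begin{prop}\label{algebra}
Let $(V,h)$ be a hermitian vector space of dimension $n$, and $\fk$ a real Lie algebra of skew adjoint operators on $V$. Suppose a set
$C$ spans $V$ over $\bC$, and for each $z\in C$ the complex span of $\fk z$ is orthogonal to $z$ and has dimension $\le q$. Then
$\dim_\bR\fk\le D(n,q)$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $K$ be the connected group with Lie algebra $\fk$. Choose a nonzero $z\in C$,
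and let $V_1$ be the complex span of $Kz$, $m=\dim V_1$. For $X,X'\in\fk$,
\[
h(Xz,X'z)-h(X'z,Xz)=h([X,X']z,z)=0.
\]
So $h$ is real on $\fk z$, and $l=\dim_\bR\fk z$ equals the dimension of the complex span of $\fk z$. This span lies in
$V_1\cap z^\perp$, whence $l+1\le\min(q+1,m)$.

Each $X\in\fk$ induces a Killing field on the orbit $Kz$, a connected Riemannian manifold of dimension $l$. This field vanishes exactly
when $X$ is in the ideal $\fk_1=\{X\in\fk:X|V_1=0\}$. The Killing fields of such a manifold form a space of dimension at most
$\binom{l+1}2$ \cite[Chapter II, Theorem 3.1]{Ko72}. Thus $\dim\fk/\fk_1\le\binom{l+1}2$.

The algebra $\fk_1$ acts faithfully on $V_2=V_1^\perp$. Let $w'$ be the orthogonal projection of $w\in C$ to $V_2$. For
$X\in\fk_1$ we have $Xw'=Xw$ and $h(Xw',w')=h(Xw,w)=0$. As the $w'$ span $V_2$, the inductive hypothesis applies, and
\[
\dim\fk\le\binom{l+1}2+D(n-m,q)\le D(n,q).
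\]
The last step uses \eqref{partition}: to a partition of $n-m$, add one part equal to $l+1$ and $m-l-1$ parts equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
We may assume $\cM(\Omega)\neq\emptyset$. Take $E,G$ as in Theorem \ref{structure}(a), so that $\dim\cM(\Omega)=\dim_\bR\fk$.
The set $C=\partial\Omega\cap\partial E$ spans $\bC^n$, as we see by letting $T$ in \eqref{iso} be the orthogonal projection on $C^\perp$.
For $z\in C$ the complex span of $\fk z$ is $\fg z$, and in section 4 we saw that it is orthogonal to $z$.

Let $\fm\subset\fg$ be a complex subspace
complementary to $\{X\in\fg:Xz=0\}$. By Theorem \ref{structure}(a), $X\mapsto e^Xz$ embeds a neighborhood of $0\in\fm$ into
$\partial\Omega$. Hence $\dim_\bC\fg z\le q$, and Proposition \ref{algebra} gives the bound.

When $q=0$ the ball shows that the bound is attained. Let $q\ge1$, and choose a partition $n=\sum n_j$ that realizes the maximum in
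\eqref{partition}. Write points of $\bC^n=\bigoplus\bC^{n_j}$ as $z=(z^j)_j$, and let $Q$ stand for the sum of the squares of the coordinates of a vector.
Fix a smooth convex function $\chi$ on $[0,\infty)$ that vanishes on $[0,4]$ and has positive derivative on $(4,\infty)$. With Euclidean norms, put
\[
F(z)=\Big(\big(Q(z^j)\big)_j,\ \big(\tfrac14z^i\otimes z^j\big)_{i\ne j}\Big),\qquad\rho(z)=|F(z)|^2+\chi(|z|^2),
\qquad\Omega=\{\rho<1\}.
\]
The function $\rho$ is plurisubharmonic and proper, and its radial derivative is positive where $\rho>0$. So $\Omega$ is a bounded, balanced, pseudoconvex
domain with smooth boundary $\{\rho=1\}$.

Let $G=\prod_j\SO(n_j,\bC)$. If $g\in G$, $\|g\|\le2$, and $z\in\bB$, then $|gz|<2$ and
\[
\rho(gz)\le\sum_j|z^j|^4+\sum_{i\neq j}|z^i|^2|z^j|^2=|z|^4<1.
\]
Thus $g\bB\subset\Omega$. The standard basis vectors lie in $\partial\Omega$, and unit masses at them form a John measure of $\bB$.
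Hence these $g\bB$ are all maximal, and $\dim\cM(\Omega)\ge\dim_\bC G=D(n,q)$.

It remains to check that a connected complex submanifold $M\subset\partial\Omega$ of positive dimension has $\dim M\le q$. On $M$ the Levi forms of
$|F|^2$ and $\chi(|z|^2)$ are semipositive and add up to $0$, so both vanish. Therefore $F$ is constant on $M$, and $|z|\le2$ there;
in particular $|F|=1$ on $M$. Fix $a\in M$. Suppose $a^i\otimes a^j\neq0$ for some $i\ne j$. Then any $z\in M$ has $z^i=\lambda a^i$ and
$z^{j'}=\lambda^{-1}a^{j'}$ for all $j'\neq i$, with some $\lambda\in\bC\setminus\{0\}$; so $\dim M=1\le q$. Otherwise just one $a^j$ is nonzero, and $M$ lies in a
quadric $\{z\in\bC^{n_j}:Q(z)=Q(a^j)\}$, of dimension $n_j-1\le q$.
\end{proof}

\section{Moving the center}

In this section $n\ge2$. We will see that if $\dim\cM_c(\Omega)>\binom{n-1}2$, then $\partial\Omega$ contains a piece of a complex
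affine sphere with center $c$. A proper affine sphere determines its center \cite{NS94}, and the proof of Theorem \ref{centers}
rests on an infinitesimal form of this fact, which we derive directly.

Let $U\subset\bC^n$ be an open ball. For a holomorphic $\ell:U\to\bC$, denote by $\ell''=(\partial_a\partial_b\ell)$ its holomorphic Hessian.
Call $\ell$ a potential with center $c$ if
\begin{gather}
d\ell_w(w-c)=1\quad\text{for }w\in U,\label{euler}\\
e^{2n\ell}\det\ell''\text{ is a nonzero constant},\label{ma}\\
\{\re\ell<0\}\subset\Omega,\qquad\emptyset\neq\{\ell=0\}\subset\partial\Omega.\label{side}
\end{gather}
By \eqref{euler}, $\ell\big(c+e^\lambda(w-c)\big)=\ell(w)+\lambda$ for small $\lambda\in\bC$.

\begin{prop}\label{potential}
If $\dim\cM_c(\Omega)>\binom{n-1}2$, then there is a potential with center $c$ on some ball with rational center and radius.
\end{prop}
\begin{proof}
We construct the potential assuming $c=0$; at the end we translate back and shrink its domain to a rational ball that meets its zero set.
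Take $E,G$ as in Theorem \ref{structure}(a).
Since $D(n,n-2)=\binom{n-1}2$, Proposition \ref{algebra} provides $z\in\partial\Omega\cap\partial E$ with $\dim_\bC\fg z=n-1$, that
is, $\fg z=z^\perp$. With $\fm$ as in section 5, $(\lambda,X)\mapsto e^\lambda e^Xz$ maps a neighborhood of $0\in\bC\times\fm$
biholomorphically on a neighborhood of $z$. Define $\ell(e^\lambda e^Xz)=\lambda$. Then \eqref{euler} is clear, and \eqref{side}
holds near $z$ because $e^XE\subset\Omega$ and $e^Xz\in\partial\Omega$ for small $X$.

The level sets of $\ell$ are open pieces of $G$--orbits, so $d\ell_w(Xw)=0$ for all $X\in\fg$. Thus $\ell$ is invariant under the local flows
of the vector fields $Xw$. So is $\det\ell''$, since $\tr X=0$. Under the dilation $w\mapsto e^\lambda w$ the function $\det\ell''$ is multiplied by
$e^{-2n\lambda}$. Hence $e^{2n\ell}\det\ell''$ is annihilated by the fields $Xw$ and $w$, and is constant near $z$.

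To see that the constant is not $0$, note that $d\ell_z=h(\cdot,z)$. Differentiating $d\ell_w(Xw)=0$ and $d\ell_w(w)=1$ at $z$ in a direction $v$ gives
\[
\ell''(v,Xz)=-h(v,X^*z),\qquad\ell''(v,z)=-h(v,z).
\]
A vector $v$ in the kernel of $\ell''(z)$ is therefore orthogonal to $z$ and to $\fg z$, and so $v=0$.
\end{proof}

\begin{prop}\label{rigid}
Let $\ell_j,\ell$ be potentials on the same ball, with centers $c_j,c$. If $c_j\to c$ and $\ell_j\to\ell$ locally uniformly, then
$c_j=c$ for large $j$.
\end{prop}
\begin{proof}
Suppose not. Translating and passing to a subsequence, we may assume that $c=0$, $\delta_j=|c_j|>0$, and $c_j/\delta_j\to v\neq0$.
Fix a point $z$ of the smooth hypersurface $H=\{\ell=0\}$, and let $\lambda_j=\ell_j(z)\to0$. By \eqref{side}, $\re\ell_j\ge0$ on $H$.

For large $j$ the point
\[
y_j=c_j+e^{-\lambda_j}(z-c_j)=e^{-\lambda_j}z+(1-e^{-\lambda_j})c_j
\]
satisfies $\ell_j(y_j)=0$. Again by \eqref{side},
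\[
0\le\re\ell(y_j)=-\re\lambda_j+O(|\lambda_j|\delta_j).
\]
Therefore $0\le\re\lambda_j=o(\delta_j)$. The Borel--Carath\'eodory inequality, applied to $\ell_j$ on a coordinate ball in $H$, now shows that
$\ell_j-\lambda_j=o(\delta_j)$ uniformly on a neighborhood of $z$ in $H$.

Put $\Psi_j=(\ell_j-\ell-\lambda_j)/\delta_j$ and $\eta(w)=d\ell_w(v)$. We have just seen that $\Psi_j\to0$ on $H$ near $z$. By \eqref{euler},
\[
(d\Psi_j)_w(w)=(d\ell_j)_w(c_j/\delta_j)\to\eta(w)
\]
locally uniformly. Points near $z$ are of the form $e^\lambda w$, with $w\in H$ and $\lambda=\ell(e^\lambda w)$ small, and
$\eta(e^\lambda w)=e^{-\lambda}\eta(w)$. Integrating with respect to $\lambda$ we find that, uniformly on a neighborhood of $z$ in $\bC^n$,
\[
\Psi_j\to\Psi=(e^\ell-1)\eta.
\]

Let $(m^{ab})$ be the inverse of the matrix $\ell''$, and $L=\sum m^{ab}\partial_a\partial_b+2n$. Differentiating the logarithm of \eqref{ma} in the
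direction $v$ gives $L\eta=0$. If we subtract the logarithms of \eqref{ma} for $\ell_j$ and for $\ell$, divide by $\delta_j$, and let
$j\to\infty$, we find that $L\Psi$ is constant.

Next, differentiating \eqref{euler} gives $\sum_am^{ab}\partial_a\ell=-w_b$. Hence
\[
\sum m^{ab}\partial_a\ell\,\partial_b\ell=-1,\qquad\sum m^{ab}\partial_a\ell\,\partial_b\eta=\eta,
\]
and consequently
\[
L\Psi=L(e^\ell\eta)=e^\ell\big(L\eta+2\eta+(n-1)\eta\big)=(n+1)e^\ell\eta.
\]
It follows that $e^\ell\eta$ is a constant $\gamma$, and then the same formula reads $2n\gamma=(n+1)\gamma$. As $n\ge2$, we get $\eta=0$.
But this puts $v$ in the kernel of $\ell''$, contrary to \eqref{ma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centers}]
Suppose the inequality fails for uncountably many $c$. By Proposition \ref{potential}, uncountably many of them are centers of potentials $\ell_c$
on one and the same ball $U$. The space $\bC^n\times\mathcal O(U)$ is metrizable and separable, so one of the pairs $(c,\ell_c)$ is the limit of a sequence of other
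such pairs. This contradicts Proposition \ref{rigid}.

For the examples, write points of $\bC^n$ as $(x,y)\in\bC^{n-1}\times\bC$, and let $Q(x)=x\cdot x=\sum x_a^2$, $\alpha=1/\sqrt n$. The domain
\[
\Omega=\big\{(x,y):\re\big(Q(x)+2\alpha y\big)<1+\alpha^2\big\}
\]
is pseudoconvex. It contains $\bB$, because on $\bB$
\[
|x|^2+2\alpha|y|<1-|y|^2+2\alpha|y|\le1+\alpha^2.
\]
Let $e_a$ be the standard basis of $\bC^{n-1}$. The $2n-2$ points $(\pm\sqrt{1-\alpha^2}\,e_a,\alpha)$ lie in $\partial\Omega\cap\partial\bB$.
Masses $n/(2n-2)$ at these points form an isotropic measure: the off diagonal second moments cancel, and the diagonal ones are
$n(1-\alpha^2)/(n-1)=1$ and $n\alpha^2=1$. So $\bB$ is maximal. Since $\SO(n-1,\bC)$, acting on $x$, preserves $\Omega$, we obtain
$\dim\cM_0(\Omega)\ge\binom{n-1}2$.

In terms of $y'=2\alpha y-1-\alpha^2$ we have $\Omega=\{\re(Q(x)+y')<0\}$. The affine maps
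\[
(x,y')\mapsto\big(sx+b,\ s^2y'-2s\,b\cdot x-Q(b)+it\big),\qquad s>0,\ b\in\bC^{n-1},\ t\in\bR,
\]
act simply transitively on $\Omega$. Hence $\dim\cM_c(\Omega)$ does not depend on $c$. By what we have proved, it equals $\binom{n-1}2$.

Finally, intersect $\Omega$ with a large ball about $0$, and let $\Omega'$ be the component of $0$. It contains the images of the ellipsoids $g\bB$, where
$g\in\SO(n-1,\bC)$ and $\|g\|\le2$, under all of the above affine maps that are close to the identity. So for $c$ near $0$ the set $\cM_c(\Omega')$ is a subset
of $\cM_c(\Omega)$ of the same dimension.
\end{proof}

\begin{prop}\label{infinite}
There is a bounded pseudoconvex domain $\Omega\subset\bC^2$ such that $\dim\cM_c(\Omega)=1$ for infinitely many $c\in\Omega$.
\end{prop}
\begin{proof}
For $j\ge1$ let $a_j=1-2^{-j}$, $\var_j=2^{-j}/10$, $c_j=(a_j,a_j)$, and
\[
H_j=\{(x,y)\in\Delta^2:(x-a_j)(y-a_j)=\var_j^2\}.
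\]
Each point of $H_j$ has a coordinate within $\var_j$ of $a_j$. So the family of the $H_j$ is locally finite in $\Delta^2$, and
$\Omega=\Delta^2\setminus\bigcup_jH_j$ is a pseudoconvex domain. Also, the bidisc of radius $2\var_j$ about $c_j$ lies in $\Delta^2$ and misses $H_i$ for $i\ne j$.
Hence $\Omega-c_j$ contains the ellipsoids
\[
\{t|x|^2+t^{-1}|y|^2<2\var_j^2\},\qquad1/2\le t\le2,
\]
on which $|xy|<\var_j^2$. They all have the same volume, and when $t=1$ unit masses at $\var_j(1,1)$ and $\var_j(\sqrt{-1},-\sqrt{-1})$ form a John measure.
Thus they are all maximal, and $\dim\cM_{c_j}(\Omega)=1$ by Theorem \ref{dimension}.
\end{proof}

\end{document}
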